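\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[A short proof of the double variational principle]
{A short proof of the double variational principle for mean dimension with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto's double variational principle expresses the mean dimension with potential of a system
with the marker property as a minimax over metrics and invariant measures.
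We give a short, self-contained proof.
The invariant measures come from joinings with an i.i.d.\ process.
The optimal metric comes from rounding continuous functions along a fixed sequence of scales.
Mean Hausdorff dimension, Frostman's lemma and metric mean dimension are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

The purpose of this paper is to give a direct proof of the main theorem of \cite{Tsu}, which links
mean dimension \cite{Gro,LW} to rate distortion theory.

By a \textbf{dynamical system} $(\X,T)$ we mean a homeomorphism $T$ of a nonempty compact
metrizable space $\X$. We write $\mathscr{D}(\X)$ for the compatible metrics on $\X$ and
$\mathscr{M}^T(\X)$ for the invariant Borel probability measures.
The system has the \textbf{marker property} if, for each $l\geq 1$, some open set $U$ is disjoint
from $TU,\dots,T^lU$ and satisfies $\bigcup_{n\in\Z}T^nU=\X$.

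Two lines of work are closest to ours.

\begin{itemize}
\item \textbf{Double variational principles for mean dimension \cite{LT,Tsu}:}
Lindenstrauss and Tsukamoto proved Theorem \ref{thm:main} below for the zero potential, and
Tsukamoto proved it in general. To find invariant measures, they pass through mean Hausdorff
dimension, its $L^1$ version, Frostman's lemma and a rate distortion form of Misiurewicz's block
argument. To find the metric, they bound metric mean dimension by an induction over simplicial
complexes linked by simplicial maps and Voronoi tilings.

\item \textbf{Dynamical dimension \cite{Mey,GPW}:}
Meyerovitch defined a dimension by integrating the order of a cover against invariant measures, and
showed that it equals mean dimension under the marker property. Gutman, Pessil and Wang proved a
double variational principle for it in terms of R\'enyi information dimension. For the zero
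potential this gives a second construction of the metric. Their Frostman-type theorem
\cite[Theorem C]{GPW} bounds information dimension from below. It does not replace the construction
of measures in \cite{LT}, because rate distortion dimension can be smaller.
\end{itemize}

\subsection{Mean dimension with potential}

We recall the definitions of \cite{Tsu}. All simplicial complexes are finite. For a point $a$ of a
complex $P$, the \textbf{local dimension} $\dim_aP$ is the largest dimension of a closed simplex
containing $a$. It is upper semicontinuous in $a$. A continuous map on a compact metric space
$(\X,d)$ is an \textbf{$\eta$-embedding} if its fibers have diameter less than $\eta$.
For a continuous $\varphi:\X\to\R$ put
\[
 \widim_\eta(\X,d,\varphi)=\inf_{\pi:\X\to P}\ \max_{x\in\X}\bigl(\dim_{\pi(x)}P+\varphi(x)\bigr),
\]
where $\pi$ ranges over $\eta$-embeddings into simplicial complexes. Given $T$, let
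$d_N(x,y)=\max_{0\leq n<N}d(T^nx,T^ny)$ and $S_N\varphi=\sum_{n=0}^{N-1}\varphi\circ T^n$.
The \textbf{mean dimension with potential} is
\begin{equation}\label{eq:mdim}
 \mdim(\X,T,\varphi)=\lim_{\eta\to0}w_\eta,\qquad
 w_\eta=\lim_{N\to\infty}\frac{\widim_\eta(\X,d_N,S_N\varphi)}{N}.
\end{equation}
The number $w_\eta$ exists by subadditivity and does not decrease as $\eta$ decreases. Its limit may
be $+\infty$. The limit does not depend on $d$, since compatible metrics are uniformly equivalent.

\subsection{Statement of the main result}

The upper and lower rate distortion dimensions $\overline{\rdim}$ and $\underline{\rdim}$ are
defined in \S\ref{sub:rd}.

\begin{theorem}[{\cite[Theorem 1.1]{Tsu}}]\label{thm:main}
If $(\X,T)$ has the marker property, then every continuous $\varphi:\X\to\R$ satisfies
\begin{align*}
 \mdim(\X,T,\varphi)
 &=\min_{d\in\mathscr{D}(\X)}\ \sup_{\mu\in\mathscr{M}^T(\X)}
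   \left(\overline{\rdim}(\X,T,d,\mu)+\int_\X\varphi\,d\mu\right)\\
 &=\min_{d\in\mathscr{D}(\X)}\ \sup_{\mu\in\mathscr{M}^T(\X)}
   \left(\underline{\rdim}(\X,T,d,\mu)+\int_\X\varphi\,d\mu\right).
\end{align*}
In particular both minima are attained.
\end{theorem}

\subsection{Main ingredients of the proof}

We prove the following two statements directly from the definitions. In both, $(\X,T)$ is a
dynamical system and $\varphi:\X\to\R$ is continuous.

\begin{theorem}\label{thm:lower}
For every $d\in\mathscr{D}(\X)$,
\[
 \mdim(\X,T,\varphi)\leq\sup_{\mu\in\mathscr{M}^T(\X)}
 \left(\underline{\rdim}(\X,T,d,\mu)+\int_\X\varphi\,d\mu\right).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Under the marker property, there is $d\in\mathscr{D}(\X)$ such that
\[
 \overline{\rdim}(\X,T,d,\mu)+\int_\X\varphi\,d\mu\leq\mdim(\X,T,\varphi)
 \quad\text{for all }\mu\in\mathscr{M}^T(\X).
\]
\end{theorem}

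\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\underline{\rdim}\leq\overline{\rdim}$. By Theorem \ref{thm:lower}, both suprema are at
least $\mdim(\X,T,\varphi)$ for every metric. For the metric of Theorem \ref{thm:upper}, both are at
most $\mdim(\X,T,\varphi)$.
\end{proof}

Each of the two theorems rests on one idea.

\begin{itemize}
\item \textbf{Random levels:}
Fix Lipschitz functions $f_1,\dots,f_k$ that separate distant points, and draw independent uniform
levels $q_{n,i}\in[0,1]$. If the width dimension is large, then for every choice of levels some
orbit has $f_i(T^nx)\approx q_{n,i}$ for many pairs $(n,i)$. In the limit we obtain a joining of the
system with the i.i.d.\ process $q$. An accurate description of the orbit then reveals many
independent uniform variables, so it must carry much information.

\item \textbf{Rounding at prescribed scales:}
Under the marker property, we can move any continuous map $\X\to\R^k$ by at most $\varepsilon$ so
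that few of its coordinates lie outside $\varepsilon\Z$, on average for every invariant measure.
This works for \emph{every} $\varepsilon$. We may therefore fix the scales $2^{-n^3}$ in advance and
round at each of them in turn. The logarithms of consecutive scales have ratio tending to one. So the
intermediate scales, which make the induction in \cite{LT,Tsu} delicate, need no separate treatment.
\end{itemize}

Several tools are adapted from earlier work. Randomly chosen level sets go back to Szpilrajn
\cite{Szp}, and a generic point of a cube is used in \cite[Theorem 4.2]{LW}. The error term in
Lemma \ref{lem:cube} arises as in \cite[Lemma 3.4]{Tsu}. Lemma \ref{lem:round} is a version for
functions of the Ostrand--Kolmogorov covers in \cite[\S2]{Mey}, and its formula is the northwest
corner rule for transportation problems. Lemma \ref{lem:tower} is a form of the known fact that
markers give the uniform Rokhlin property of Niu \cite{Niu}; the function $h$ in its proof comes from
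\cite{Lin,Gut}. Proposition \ref{prop:round} is an analogue, with potential, of
\cite[Theorem 9.2]{Mey}, whose proof also uses closed towers. Successive approximation by skeleta is
the classical method of Menger and of Pontrjagin--Schnirelmann \cite{PS}. That block length one
suffices for the upper bound was shown for the zero potential in \cite[Corollary E]{GPW}.

None of these results is assumed below. We use only textbook facts from topology, measure theory and
information theory.

\subsection{Organization of the paper}

Section \ref{sec:info} fixes the information theoretic notation.
Sections \ref{sec:lower} and \ref{sec:upper} prove Theorems \ref{thm:lower} and \ref{thm:upper}.
The marker property enters only through Lemma \ref{lem:tower}.

\section{Information theoretic preliminaries}\label{sec:info}

\subsection{Mutual information}

Logarithms are to base two. All random variables take values in standard Borel spaces.
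If $X$ and $Y$ have finite range, their \textbf{mutual information} is $I(X;Y)=H(X)-H(X|Y)$.
In general, $I(X;Y)$ is the supremum of this quantity over finite-range measurable functions of $X$
and of $Y$. Besides the elementary rules for Shannon entropy, we use two standard facts
\cite{CT,Gray}.

\begin{itemize}
\item If $Y$ has finite range, then $I(X;Y)\leq H(Y)$.
\item \textbf{Data-processing inequality:} Suppose $Q$ and $Y$ are conditionally independent given
$X$. If $A$ and $V$ are measurable functions of $Q$ and of $Y$ respectively, then
$I(A;V)\leq I(X;Y)$.
\end{itemize}

Both halves of the proof use the following form of Fano's inequality.

\begin{lemma}\label{lem:fano}
Let $b\geq2$ be an integer and $W$ an integer-valued random variable. If $\dist(W,b\Z)\leq2$ on an
event $E$, then
\[
 H(W\bmod b)\leq 4+(1-\mathbb{P}(E))\log b.
\]
\end{lemma}

\begin{proof}
The residue takes at most $5$ values on $E$ and at most $b$ values off $E$. Conditioning on $1_E$
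bounds its entropy by $H(1_E)+\log5+(1-\mathbb{P}(E))\log b$, and $H(1_E)+\log5<4$.
\end{proof}

\subsection{Rate distortion theory}\label{sub:rd}

Let $d\in\mathscr{D}(\X)$, $\mu\in\mathscr{M}^T(\X)$ and $\varepsilon>0$. The \textbf{rate
distortion function} $R(d,\mu,\varepsilon)$ is the infimum of $I(X;Y)/N$ over all $N\geq1$ and all
jointly distributed $X\in\X$ and $Y=(Y_0,\dots,Y_{N-1})\in\X^N$ with
\begin{equation}\label{eq:distortion}
 \mathrm{Law}(X)=\mu,\qquad \frac1N\sum_{n=0}^{N-1}\mathbb{E}\,d(T^nX,Y_n)<\varepsilon.
\end{equation}
The \textbf{rate distortion dimensions} \cite{KD} are
\[
 \overline{\rdim}(\X,T,d,\mu)=\limsup_{\varepsilon\to0}\frac{R(d,\mu,\varepsilon)}{\log(1/\varepsilon)},
 \qquad
 \underline{\rdim}(\X,T,d,\mu)=\liminf_{\varepsilon\to0}\frac{R(d,\mu,\varepsilon)}{\log(1/\varepsilon)}.
\]

\section{Random levels: proof of Theorem \ref{thm:lower}}\label{sec:lower}

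Throughout this section we fix $d\in\mathscr{D}(\X)$ and $\eta>0$, and we write
\[
 \var_\eta(\varphi,d)=\sup\{|\varphi(x)-\varphi(y)| : d(x,y)<\eta\}.
\]

\subsection{Width dimension and maps into cubes}\label{sub:cube}

Call a continuous map $G:\X\to[0,1]^m$ \textbf{$\eta$-separating} for $d$ if, whenever
$d(x,y)\geq\eta$, there is $j$ with $G_j(x)=0$ and $G_j(y)=1$. Such a map is an $\eta$-embedding,
because its fibers are compact.

Here is an example. Cover $\X$ by balls of radius $\eta/3$ with centers $z_1,\dots,z_k$, and set
\begin{equation}\label{eq:f}
 f_i(x)=\kappa\left(\frac{3\,d(x,z_i)}{\eta}-1\right),\qquad \kappa(t)=\min(1,\max(0,t)).
\end{equation}
If $d(x,z_i)\leq\eta/3$ and $d(x,y)\geq\eta$, then $f_i(x)=0$ and $f_i(y)=1$. So $(f_1,\dots,f_k)$
is $\eta$-separating. Each $f_i$ is Lipschitz with constant $L=3/\eta$.

\begin{lemma}\label{lem:cube}
If $G:\X\to[0,1]^m$ is $\eta$-separating for $d$, then some $y\in\X$ satisfies
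\[
 \#\{j:0<G_j(y)<1\}+\varphi(y)\geq\widim_\eta(\X,d,\varphi)-\var_\eta(\varphi,d).
\]
\end{lemma}

\begin{proof}
Let $C(y)$ be the smallest closed face of the cube containing $G(y)$. Its dimension is
$\#\{j:0<G_j(y)<1\}$. If $G(x)\in C(y)$, then $G_j(y)=1$ forces $G_j(x)=1$, and so $d(x,y)<\eta$.

Triangulate the cube so that all faces are subcomplexes, and regard $G$ as an $\eta$-embedding into
$P=\bigcup_{y\in\X}C(y)$. There is $x$ with
$\dim_{G(x)}P+\varphi(x)\geq\widim_\eta(\X,d,\varphi)$.
A simplex of $P$ of largest dimension containing $G(x)$ lies in some $C(y)$. For this $y$ we have
$\dim C(y)\geq\dim_{G(x)}P$. We also have $d(x,y)<\eta$, hence
$\varphi(y)\geq\varphi(x)-\var_\eta(\varphi,d)$.
\end{proof}

\subsection{A joining with an i.i.d.\ process}

Let $\mathcal{Q}=([0,1]^k)^\Z$, with points $q=(q_{n,i})$ and shift $(\sigma q)_{n,i}=q_{n+1,i}$.
Let $\nu$ be the product Lebesgue measure on $\mathcal{Q}$. Recall $w_\eta$ from \eqref{eq:mdim} and
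$f_i$ from \eqref{eq:f}.

\begin{proposition}\label{prop:joining}
There is a $(T\times\sigma)$-invariant probability measure $\lambda$ on $\X\times\mathcal{Q}$, with
marginals $\mu\in\mathscr{M}^T(\X)$ and $\nu$, such that
\[
 \sum_{i=1}^k\lambda\{(x,q):f_i(x)=q_{0,i}\}+\int_\X\varphi\,d\mu\geq w_\eta-\var_\eta(\varphi,d).
\]
\end{proposition}

\begin{proof}
For $r>0$ consider the closed sets $E_{i,r}=\{(x,q):|f_i(x)-q_{0,i}|\leq r\}$.
Fix $N\geq1$. For $\nu$-almost every $q$, all the integers $\lfloor Nq_{n,i}\rfloor$ lie between
$0$ and $N-1$. For such $q$ define $G^q:\X\to[0,1]^{Nk}$ by
\[
 G^q_{n,i}(x)=\kappa\bigl(Nf_i(T^nx)-\lfloor Nq_{n,i}\rfloor\bigr)
 \qquad(0\leq n<N,\ 1\leq i\leq k).
\]
This equals $f_i(T^nx)$ when the latter is $0$ or $1$. So $G^q$ is $\eta$-separating for $d_N$.
Moreover, $0<G^q_{n,i}(x)<1$ implies $|f_i(T^nx)-q_{n,i}|\leq1/N$.
Apply Lemma \ref{lem:cube} to $d_N$ and $S_N\varphi$, and note that
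$\var_\eta(S_N\varphi,d_N)\leq N\var_\eta(\varphi,d)$. We obtain a point $x_q$ with
\begin{multline}\label{eq:xq}
 \frac1N\sum_{n=0}^{N-1}\left(\sum_{i=1}^k1_{E_{i,1/N}}(T^nx_q,\sigma^nq)+\varphi(T^nx_q)\right)\\
 \geq\frac{\widim_\eta(\X,d_N,S_N\varphi)}{N}-\var_\eta(\varphi,d).
\end{multline}
The map $G^q$ depends only on the array $(\lfloor Nq_{n,i}\rfloor)_{0\leq n<N,\,1\leq i\leq k}$,
which takes finitely many values. We choose one point for each value, so that $q\mapsto x_q$ is
measurable. Put
\[
 \lambda_N=\frac1N\sum_{n=0}^{N-1}\int_{\mathcal{Q}}\delta_{(T^nx_q,\,\sigma^nq)}\,d\nu(q).
\]

Let $\lambda$ be the weak$^*$ limit of a subsequence of $(\lambda_N)$. It is invariant, being a limit
of averages along longer and longer orbit segments. Its second marginal is $\nu$, as is that of each
$\lambda_N$. Let $\mu$ be its first marginal. Fix $r>0$. Then $E_{i,1/N}\subset E_{i,r}$ for large
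$N$. Since $E_{i,r}$ is closed, $\lambda(E_{i,r})\geq\limsup\lambda_N(E_{i,r})$ along the
subsequence. Integrating \eqref{eq:xq} against $\nu$ and passing to the limit gives
\[
 \sum_{i=1}^k\lambda(E_{i,r})+\int_\X\varphi\,d\mu\geq w_\eta-\var_\eta(\varphi,d).
\]
Now let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Take $\lambda$ and $\mu$ from Proposition \ref{prop:joining}. Set
$\alpha_i=\lambda\{f_i(x)=q_{0,i}\}$ and $\alpha=\alpha_1+\dots+\alpha_k$. It suffices to prove
\begin{equation}\label{eq:goal}
 \underline{\rdim}(\X,T,d,\mu)\geq\alpha.
\end{equation}
Indeed, the supremum in the theorem is then at least $w_\eta-\var_\eta(\varphi,d)$, and this tends
to $\mdim(\X,T,\varphi)$ as $\eta\to0$.

Let $X$ and $Y$ satisfy \eqref{eq:distortion}, and put $e_n=\mathbb{E}\,d(T^nX,Y_n)$. Disintegrate
$\lambda=\int\delta_x\times\lambda_x\,d\mu(x)$. On an extension of the probability space, take
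$Q\in\mathcal{Q}$ with conditional law $\lambda_X$ given $(X,Y)$. Then $(X,Q)$ has law $\lambda$, and
$Q$ and $Y$ are conditionally independent given $X$. For an integer $b\geq2$ define arrays $A$ and
$V$ by
\[
 A_{n,i}=\lfloor bQ_{n,i}\rfloor,\qquad V_{n,i}=\lfloor bf_i(Y_n)\rfloor
 \qquad(0\leq n<N,\ 1\leq i\leq k).
\]
The $A_{n,i}$ are independent and uniform on $\{0,\dots,b-1\}$, so $H(A)=Nk\log b$.

We have $|A_{n,i}-V_{n,i}|\leq1$ on the event
\[
 \{f_i(T^nX)=Q_{n,i}\}\cap\{d(T^nX,Y_n)\leq1/(Lb)\}.
\]
By the invariance of $\lambda$ and Markov's inequality, this event has probability at least
$\alpha_i-Lbe_n$. Since $V_{n,i}$ and $(A_{n,i}-V_{n,i})\bmod b$ determine $A_{n,i}$, Lemma
\ref{lem:fano} gives
\[
 H(A_{n,i}|V_{n,i})\leq4+(1-\alpha_i+Lbe_n)\log b.
\]
By the data-processing inequality and $\sum_ne_n<N\varepsilon$,
\[
 I(X;Y)\geq I(A;V)\geq H(A)-\sum_{n,i}H(A_{n,i}|V_{n,i})
 \geq N\bigl((\alpha-kLb\varepsilon)\log b-4k\bigr).
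\]
Hence $R(d,\mu,\varepsilon)\geq(\alpha-kLb\varepsilon)\log b-4k$ for all $\varepsilon>0$ and
$b\geq2$. For small $\varepsilon$ choose $b=\lceil1/(\varepsilon\log(1/\varepsilon))\rceil$. As
$\varepsilon\to0$ we have $b\varepsilon\to0$ and $\log b/\log(1/\varepsilon)\to1$.
This proves \eqref{eq:goal}. \qed

\section{Rounding at prescribed scales: proof of Theorem \ref{thm:upper}}\label{sec:upper}

Put $D=\mdim(\X,T,\varphi)$. If $D=\infty$, any metric satisfies Theorem \ref{thm:upper}. So in this
section we assume that $D<\infty$ and that $(\X,T)$ has the marker property. We write $\|\cdot\|$ for
the maximum norm on $\R^m$.

\subsection{Rounding by a partition of unity}

\begin{lemma}\label{lem:round}
Let $\pi:(\X,d)\to P$ be an $\eta$-embedding into a simplicial complex. Let $F:\X\to\R^m$ satisfy
$\|F(x)-F(y)\|\leq1$ whenever $d(x,y)<\eta$. Then there is a continuous $G:\X\to\R^m$ such that, for
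all $x\in\X$,
\[
 \|G(x)-F(x)\|\leq1,\qquad \#\{j:G_j(x)\notin\Z\}\leq\dim_{\pi(x)}P.
\]
\end{lemma}

\begin{proof}
By compactness, the distance between $\pi(x)$ and $\pi(y)$ is bounded away from zero on the pairs
with $d(x,y)\geq\eta$. Subdivide $P$ so finely that no open star of a vertex contains the images of
such a pair. Let $\beta_1(x),\dots,\beta_r(x)$ be the barycentric coordinates of $\pi(x)$ in the
subdivision. They form a continuous partition of unity on $\X$, and at most $\dim_{\pi(x)}P+1$ of
them are positive at $x$.

Any two points of $\{\beta_v>0\}$ are at distance less than $\eta$. So $F_j$ maps this set into a
closed interval of length one. Choose an integer $a_{v,j}$ in that interval.

Cut $[0,m]$ into consecutive intervals $J_1(x),\dots,J_r(x)$ of lengths
$m\beta_1(x),\dots,m\beta_r(x)$, and define
\[
 G_j(x)=\sum_{v=1}^r a_{v,j}\cdot\mathrm{length}\bigl(J_v(x)\cap[j-1,j]\bigr)\qquad(1\leq j\leq m).
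\]
This is continuous in $x$. It is a convex combination of those $a_{v,j}$ with $\beta_v(x)>0$, so
$|G_j(x)-F_j(x)|\leq1$. It is an integer unless a cut point lies in $(j-1,j)$. There are at most
$\dim_{\pi(x)}P$ distinct cut points in $(0,m)$, which proves the second inequality.
\end{proof}

\subsection{Rounding along a tower}

\begin{lemma}\label{lem:tower}
For any $N\geq1$ and $\delta>0$ there is a closed set $B\subset\X$ such that $B,TB,\dots,T^{N-1}B$
are pairwise disjoint and $N\mu(B)>1-\delta$ for all $\mu\in\mathscr{M}^T(\X)$.
\end{lemma}

\begin{proof}
Choose first $m\geq2$ and then $l$ so large that, with $p=Nm+1$,
\begin{equation}\label{eq:ml}
 N\left(\frac{m-1}{p}-\frac{2p}{l}\right)>1-\delta.
\end{equation}
Let $U$ be the open set given by the marker property for $l$. Every invariant $\mu$ has
$\mu(U)\leq1/l$. Taking a finite subcover and applying a power of $T$, we get
$\X=TU\cup\dots\cup T^MU$ for some $M$. Fix a compatible metric. By compactness,
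$\max_{1\leq n\leq M}\dist(T^{-n}x,\X\setminus U)\geq c$ for some $c>0$ and all $x$. Put
$\rho(x)=\max(0,1-\dist(x,\X\setminus U)/c)$ and
\[
 h(x)=\sum_{n\geq1}\rho(T^{-1}x)\rho(T^{-2}x)\cdots\rho(T^{-n}x).
\]
The terms with $n\geq M$ vanish, so $h$ is continuous. We have $h(Tx)=\rho(x)(1+h(x))$. Thus
$h(Tx)=h(x)+1$ for $x\notin U$.

Define $\theta:\X\to\R/p\Z$ by $\theta=mh\bmod p$, and consider the closed sets
\[
 A=\theta^{-1}([0,m-1]),\qquad K=\X\setminus\bigcup_{n=0}^{p-1}T^{-n}U,\qquad B=A\cap K.
\]
For $x\in K$ and $0\leq n<p$ we have $\theta(T^nx)=\theta(x)+nm$. For $0\leq n<N$ it follows that
$\theta(T^nB)\subset[nm,nm+m-1]$. These $N$ arcs are disjoint, and hence so are the sets $T^nB$.

Let $x\in K$. Since $m$ and $p$ are coprime, the points $\theta(T^nx)$, $0\leq n<p$, are
$\theta(x),\theta(x)+1,\dots,\theta(x)+p-1$ in some order. At least $m-1$ of them lie in $[0,m-1]$.
So $\sum_{n=0}^{p-1}1_A\circ T^n\geq(m-1)1_K$, and integration gives $p\mu(A)\geq(m-1)\mu(K)$.
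As $\mu(K)\geq1-p/l$, we get
\[
 \mu(B)\geq\mu(A)-\frac pl\geq\frac{m-1}{p}-\frac{2p}{l}.
\]
The lemma follows from \eqref{eq:ml}.
\end{proof}

\begin{proposition}\label{prop:round}
Let $f:\X\to\R^k$ be continuous and let $\varepsilon,\delta>0$. There is a continuous
$g:\X\to\R^k$ with $\|g(x)-f(x)\|\leq\varepsilon$ for all $x$ and
\[
 \sum_{i=1}^k\mu\{g_i\notin\varepsilon\Z\}+\int_\X\varphi\,d\mu\leq D+\delta
 \quad\text{for all }\mu\in\mathscr{M}^T(\X).
\]
\end{proposition}

\begin{proof}
After dividing $f$ by $\varepsilon$, we may assume $\varepsilon=1$. Put $D'=D+\delta/2$ and
$C=k+\max|\varphi|+|D'|$. Fix $d\in\mathscr{D}(\X)$ and $\eta>0$ such that $d(x,y)<\eta$ implies
$\|f(x)-f(y)\|\leq1$. Since $w_\eta\leq D<D'$, there are $N$ and an $\eta$-embedding
$\pi:(\X,d_N)\to P$ with
\[
 \dim_{\pi(x)}P+S_N\varphi(x)\leq ND'\qquad(x\in\X).
\]
Apply Lemma \ref{lem:round} to $\pi$ and $F=(f,f\circ T,\dots,f\circ T^{N-1})$. Write the resulting
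map as $G=(G^0,\dots,G^{N-1})$, where $G^n:\X\to\R^k$.

By Lemma \ref{lem:tower}, there is a closed tower $\mathcal{T}=\bigsqcup_{n=0}^{N-1}T^nB$ with
$\mu(\X\setminus\mathcal{T})<\delta/(2C)$ for all invariant $\mu$. Define $g$ on $\mathcal{T}$ by
\[
 g(T^nx)=G^n(x)\qquad(x\in B,\ 0\leq n<N).
\]
The levels are closed and disjoint, so $g-f$ is a continuous map $\mathcal{T}\to[-1,1]^k$.
Tietze's theorem extends it to a continuous map $\X\to[-1,1]^k$. This defines $g$ on all of $\X$.

The function $\psi(x)=\#\{i:g_i(x)\notin\Z\}+\varphi(x)-D'$ is at most $C$ everywhere. For $x\in B$
we have $S_N\psi(x)\leq\dim_{\pi(x)}P+S_N\varphi(x)-ND'\leq0$. So every invariant $\mu$ satisfies
\[
 \int_\X\psi\,d\mu=\int_BS_N\psi\,d\mu+\int_{\X\setminus\mathcal{T}}\psi\,d\mu\leq\frac\delta2.
\]
This is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

For $n\geq1$ put
\[
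 \varepsilon_n=2^{-n^3},\qquad b_n=\varepsilon_n/\varepsilon_{n+1}=2^{(n+1)^3-n^3}.
\]
Each $b_n$ is an integer and is at least $128$. In particular
$\sum_{j\geq n}\varepsilon_j\leq2\varepsilon_n$.

\medskip
\textbf{Step 1: The metric.}
Choose continuous functions $u_1,u_2,\dots:\X\to[0,1]$ such that, whenever $x\neq y$, some $i$ has
$u_i(x)=0$ and $u_i(y)=1$. For instance, fix a compatible metric and list the functions
\eqref{eq:f} for $\eta=1,1/2,1/3,\dots$.

We define $g^{(n)}:\X\to\R^n$ recursively. Let $g^{(n)}$ be the map that Proposition
\ref{prop:round} produces from $f=(g^{(n-1)},5\varepsilon_nu_n)$, $\varepsilon=\varepsilon_n$ and
$\delta=1/n$. For $n=1$ this means $f=5\varepsilon_1u_1$. Then
\begin{equation}\label{eq:sparse}
 \sum_{i=1}^n\mu\{g^{(n)}_i\notin\varepsilon_n\Z\}\leq D-\int_\X\varphi\,d\mu+\frac1n
 \qquad(\mu\in\mathscr{M}^T(\X)).
\end{equation}
The $n$-th step moves each coordinate by at most $\varepsilon_n$. Hence the uniform limits
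$g_i=\lim_ng_i^{(n)}$ exist, and
\begin{equation}\label{eq:close}
 |g_i-g_i^{(n)}|\leq2\varepsilon_{n+1}\quad(i\leq n),\qquad
 |g_i-5\varepsilon_iu_i|\leq2\varepsilon_i.
\end{equation}
By the second inequality, the $g_i$ separate points and $-2\varepsilon_i\leq g_i\leq7\varepsilon_i$.
So $x\mapsto(g_i(x))_{i\geq1}$ is a continuous injection of the compact space $\X$ into
$\ell^\infty$. Therefore
\[
 d(x,y)=\sup_{i\geq1}|g_i(x)-g_i(y)|
\]
belongs to $\mathscr{D}(\X)$.

\medskip
\textbf{Step 2: The entropy estimate.}
Let $\mu\in\mathscr{M}^T(\X)$ and $s=D-\int\varphi\,d\mu$. On the probability space $(\X,\mu)$
consider the finite-range random variables
\[
 Z_n=(Z_{n,1},\dots,Z_{n,n}),\qquad Z_{n,i}=\lfloor g_i/\varepsilon_n\rfloor.
\]
The last coordinate $Z_{n,n}$ lies in $\{-2,\dots,7\}$, so its entropy is less than $4$.
For $i\leq n$,
\[
 Z_{n+1,i}=b_nZ_{n,i}+(Z_{n+1,i}\bmod b_n).
\]
Suppose $g_i^{(n)}(x)\in\varepsilon_n\Z$. By \eqref{eq:close}, the number
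$g_i(x)/\varepsilon_{n+1}$ is within $2$ of a multiple of $b_n$, and hence so is $Z_{n+1,i}(x)$.
Lemma \ref{lem:fano} and \eqref{eq:sparse} now give
\begin{align*}
 H(Z_{n+1})-H(Z_n)&\leq H(Z_{n+1,n+1})+\sum_{i=1}^nH(Z_{n+1,i}\bmod b_n)\\
 &\leq4(n+1)+\left(s+\frac1n\right)\bigl((n+1)^3-n^3\bigr).
\end{align*}
Summing over $n$, we obtain $H(Z_n)\leq sn^3+O(n^2)$.

Each level set of $Z_n$ has $d$-diameter at most $\varepsilon_n$, because for $i>n$ the oscillation
of $g_i$ is at most $9\varepsilon_{n+1}<\varepsilon_n$. Choose a point in each nonempty level set.
Let $X$ have law $\mu$, and let $Y_0$ be the chosen point in the level set of $X$. Then
\eqref{eq:distortion} holds with $N=1$ for every $\varepsilon>\varepsilon_n$, and
$I(X;Y_0)\leq H(Y_0)=H(Z_n)$. Thus for $n\geq2$ and
$\varepsilon_n<\varepsilon\leq\varepsilon_{n-1}$,
\[
 \frac{R(d,\mu,\varepsilon)}{\log(1/\varepsilon)}\leq\frac{H(Z_n)}{(n-1)^3}
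 \leq\frac{sn^3+O(n^2)}{(n-1)^3}.
\]
Letting $\varepsilon\to0$ gives $\overline{\rdim}(\X,T,d,\mu)\leq s=D-\int\varphi\,d\mu$.
The metric $d$ does not depend on $\mu$, so the theorem is proved. \qed

\end{document}
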